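# Binding energy and lifetime of quasi-two-dimensional trimers with unequal interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the trimer formed by three distinguishable fermions in a quasi-two-dimensional (quasi-2D) trap, when the three scattering lengths are negative, unequal, and small compared with the confinement length $l_z$. Earlier work on $^6$Li inferred from an approximate short-range probability that confinement can extend the trimer lifetime by at least an order of magnitude. We derive the absolute decay rate, through next-to-leading order in $a/l_z$, in terms of the measurable three-dimensional (3D) recombination constant and one amplitude of the 2D three-body problem. We prove two-sided bounds on this amplitude and on the binding energy that hold for all ratios of the dimer energies. We also solve the problem when one dimer is much more strongly bound than the others, which generically happens as the trap is relaxed at fixed magnetic field. The binding energy and the lifetime then follow in closed form, including their prefactors. The ratio of binding energy to width grows without limit, as $\exp(\sqrt{2\pi}\,l_z/|a_{12}|)$.

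## I. Introduction

Three-body bound states of cold atoms are resonances. When all three atoms meet, two of them can fall into a deep molecular level, and the released energy ejects both fragments. For an Efimov trimer at unitarity, the ratio of width to binding energy is fixed by short-distance physics [1], and it becomes worse near the atom-dimer threshold [2].

Confinement to a plane offers a way out. The universal 2D trimers [3] are spatially extended, and Levinsen, Massignan, and Parish showed how they emerge from the Efimov spectrum of trapped bosons [4]. Kirk and Parish computed the decay rate of the SU(3)-symmetric fermionic trimer in units of a phenomenological loss constant [5]. Laird, Kirk, Parish, and Levinsen then treated the unequal scattering lengths of $^6$Li [6]. They obtained the spectrum numerically for two traps and used an approximate short-range weight to argue that the lifetime can increase at least tenfold. Such a weight gives only a relative lifetime.

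More is known in strictly two dimensions. Bellotti *et al.* computed trimer energies for unequal interactions [7,8] and found the large-momentum form of the wave function, with a coefficient determined numerically [9]. Threshold laws for recombination were derived in Ref. [10]. Recently, Liang, Yu, and Tan obtained the zero-energy wave function of three identical bosons and expressed losses through a complex three-body parameter [11]. To our knowledge, none of these works gives the absolute lifetime of a confined trimer, or an analytic binding energy for three unequal interactions.

In this paper we obtain both. Our main results are the decay law (20) and the closed forms (12) and (22). They rest on two kinds of argument. The statements about the 2D integral equation are proved in the appendices. The connection to the confined 3D system is a matched asymptotic expansion, with errors estimated by power counting, and we do not claim it as a mathematical theorem.

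Section II sets up the 3D and quasi-2D problems. Section III presents the energies, wave functions, and decay rates, and Sec. IV discusses their range of validity.

## II. Model and Methods

We consider atoms 1, 2, and 3 of equal mass $m$ in the potential $\frac12m\omega_z^2z^2$, with $l_z=\sqrt{\hbar/m\omega_z}$. We set $\hbar=m=1$ except in final formulas. Throughout, $\{i,j,k\}=\{1,2,3\}$, and each pair is labeled by the atom it omits, so that $a_3\equiv a_{12}$. All $a_k$ are negative, and $|a_3|$ is the largest.

### A. 3D System

We assume that the interaction range is at most of order $|a_k|$ and that two-body collisions are elastic. Deep dimers and trimers may exist. We need only the zero-energy scattering state of three atoms, with outgoing waves in the deep-dimer channels. At hyperradii $R\gg|a_3|$ it has the form [12]

$$\phi=1-\sum_k\frac{a_k}{r_k}+O(a_3^2/R^2),\tag{1}$$

where $r_k$ is the size of pair $k$.

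The outgoing flux defines the zero-temperature recombination constant through $\dot n_i=-K_3n_1n_2n_3$. This constant can be measured, and $^6$Li data are available [13]. Suppose a normalized state reduces at short distance to $C(\mathbf R_{\rm cm})\,\phi$, with $C$ slowly varying. Its population then decays at the rate

$$\Gamma=K_3\int d^3R_{\rm cm}\,|C(\mathbf R_{\rm cm})|^2 .\tag{2}$$

The normalization is checked in a box of volume $\mathcal V$, where $C=\mathcal V^{-3/2}$ and $\Gamma=K_3/\mathcal V^2$.

We exclude a three-body resonance at the 3D threshold. Precisely, we require the complex scattering hypervolume [12], whose imaginary part is proportional to $K_3$, to be much smaller than $l_z^4$. Generically it is of order $a_3^4$.

### B. Quasi-2D System

Each confined pair has a dimer with binding energy [14]

$$\varepsilon_k=\frac{b\,\omega_z}{\pi}\,e^{-1/g_k},\qquad g_k=\frac{|a_k|}{\sqrt{2\pi}\,l_z},\tag{3}$$

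where $b\simeq0.905$ [6]. Our small parameter is $g\equiv g_3$, and we hold the ratios $a_j/a_k$ fixed.

Write the two-body wave function at threshold as the relative oscillator ground state times $\psi_k(\mathbf r)$. It can be normalized so that

$$\psi_k\simeq\begin{cases}1-a_k/r+O(a_kr/l_z^2),& r\ll l_z,\\[2pt] g_k\,\ell_k(\rho),\quad \ell_k(\rho)\equiv\ln\dfrac{4e^{-2\gamma}}{\varepsilon_k\rho^2},&\rho\gg l_z.\end{cases}\tag{4}$$

Here $\rho$ is the in-plane distance and $\gamma$ is Euler's constant. The factor $g_k$ follows from Gauss's theorem, since the relative oscillator density at the origin is $1/\sqrt{2\pi}\,l_z$.

Let the trimer lie an energy $\kappa^2$ below the three-atom threshold and $E_b$ below the atom-dimer threshold. We define

$$\kappa^2=\varepsilon_3e^{\lambda},\qquad E_b=\varepsilon_3(e^\lambda-1),\qquad \mu_k=\ln\frac{\varepsilon_3}{\varepsilon_k}=\frac1{g_k}-\frac1{g_3}.\tag{5}$$

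Since $\kappa l_z$ is exponentially small in $1/g$, the motion on the scale of the trimer is that of the zero-range 2D problem. Its $s$-wave solutions have the momentum-space form [3,9]

$$\Psi_{2D}=\frac{4\pi\sum_kf_k(q_k^2/\kappa^2)}{\kappa^2+\frac12\sum_kq_k^2},\qquad \sum_k\mathbf q_k=0.\tag{6}$$

With $u=q^2/\kappa^2$ and $t=t(u)\equiv\ln(1+3u/4)$, the spectator functions obey

$$\tau_k\,f_k(u)=\int_0^\infty dv\,M(u,v)\,[f_i(v)+f_j(v)],\tag{7}$$

where

$$\tau_k=\lambda+\mu_k+t,\qquad M(u,v)=\frac1{\sqrt{(1+u+v)^2-uv}}.$$

In these variables the problem is a linear eigenvalue equation for $\lambda$. We show in Appendix A that $\Psi_{2D}$ is normalized when

$$\sum_k\int_0^\infty f_k^2\,du=1.\tag{8}$$

Below we consider the largest eigenvalue, which is the lowest 2D trimer. This is the state into which the excited Efimov trimer of $^6$Li evolves at high magnetic field [6].

## III. Trimer States

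We use the abbreviations

$$\beta=\ln\frac43,\qquad \alpha=\frac1{\mu_1}+\frac1{\mu_2},\qquad x=\frac{\mu_1\mu_2}{(\mu_1+\mu_2)^2},$$

with $1/\alpha=0$ if $\mu_1\mu_2=0$. In statements about Eq. (7), the constants in $O(\cdot)$ are independent of $\mu_1$ and $\mu_2$. The notation $X\asymp Y$ means that $X/Y$ lies between two positive absolute constants.

### A. Trimer Energies

Equation (5) shows that $\mu_1$ and $\mu_2$ are proportional to $l_z$. Unless another pair has the same scattering length as pair 3, relaxing the trap therefore sends $\alpha$ to zero. The trimer then becomes a halo of atom 3 around the $(1,2)$ dimer.

We prove in Appendix C that for small $\alpha$ there is exactly one $s$-wave trimer, and that

$$\ln\frac1\lambda=\frac{3}{4\alpha}+\frac{9\beta}{4}(1-6x)-I+O(\alpha).\tag{9}$$

The constant $I$ is

$$I=-\gamma+\int_0^\infty\frac{dt}{t}\left(e^tw^2-e^{-t}\right)\simeq0.71,\qquad w=\frac{1-\nu^2}{\nu}\ln\frac{(1+\nu)(2-\nu)}{(1-\nu)(2+\nu)},\tag{10}$$

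with $\nu^2=u/(1+u)$. The exponential in Eq. (9) gives the correct size for arbitrary interactions (Appendix D):

$$\lambda\asymp e^{-3/(4\alpha)}\qquad\text{for all }\mu_1,\mu_2\ge0 .\tag{11}$$

In terms of $\delta_k=|a_k|^{-1}-|a_3|^{-1}$, for which $x=\delta_1\delta_2/(\delta_1+\delta_2)^2$, Eqs. (3), (5), and (9) give

$$\boxed{\;E_b=\frac{b\,e^{I}}{\pi}\left(\frac43\right)^{\frac94(6x-1)}\hbar\omega_z\,\exp\left[-\sqrt{2\pi}\,l_z\left(\frac1{|a_3|}+\frac34\frac{\delta_1\delta_2}{\delta_1+\delta_2}\right)\right]\;}\tag{12}$$

with relative error $O(g)$.

Equation (9) stays reasonable well outside its proven range. At $\mu_1=\mu_2\to0$ it gives $\lambda\simeq2.8$, compared with the known $\ln16.52=2.80$ [15]. At $\mu_1=0$ and $\mu_2=\infty$ it gives $1.07$, compared with $\ln2.36=0.86$ [16]. The closeness of the first comparison is presumably accidental.

### B. Wave Functions

The decay rate depends on the wave function at distances of order $l_z$, where $t\simeq1/g$ is comparable with the $\mu_k$. The limit $u\to\infty$ at fixed interactions [9] is therefore insufficient, and we need an expansion that is uniform in the $\mu_k$. Define

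$$F_k(t)=\int_0^{u(t)}f_k\,du,\qquad P(t)=\int_0^t\sum_kF_k\,dt',\qquad S(t)=\sum_{j<k}\frac1{\tau_j\tau_k}.\tag{13}$$

We prove in Appendix B that $P/(\tau_1\tau_2\tau_3)$ increases to a finite positive limit $A=A(\mu_1,\mu_2)$, and that at large $t$

$$F_k=A\,(\tau_i+\beta)(\tau_j+\beta)\left[1-2\beta\int_t^\infty S\,dt'+O(t^{-2})\right].\tag{14}$$

To pass to real space, let pair $k$ shrink to zero size at a distance $\rho$ from atom $k$. Then $\Psi_{2D}\to\xi_k(\rho)\,\ell_k$, where

$$\xi_k(\rho)=\frac{\kappa^2}{4\pi}\int_0^\infty du\,J_0(\kappa\rho\sqrt u)\,f_k(u).$$

To the accuracy of Eq. (14), the Bessel function acts as a cutoff at $q=2e^{-\gamma}/\rho$. At this momentum $\tau_j+\beta=\ell_j(\rho)$. The wave function at hyperradii $R\ll1/\kappa$ is thus

$$\Psi_{2D}\simeq\frac{\kappa^2A}{4\pi}\,\ell_1\ell_2\ell_3\left[1-2\beta\int_t^\infty S\,dt'\right],\qquad t\simeq-2\ln\kappa R.\tag{15}$$

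For equal interactions this gives $\xi\propto(\ell-3\beta)^2$ through next-to-leading order. This agrees with the function $\ln^2(8\rho/3\sqrt3\,a_{2D})$ of Ref. [11], where $\ell=2\ln(a_{2D}/\rho)$.

For small $\alpha$ we find the amplitude explicitly (Appendix C):

$$A^2=\frac{3\lambda}{4(\mu_1+\mu_2)^2}\left[1+4\beta\left(\frac{\ln\mu_1}{\mu_1}+\frac{\ln\mu_2}{\mu_2}\right)+O(\alpha)\right].\tag{16}$$

For arbitrary interactions we have (Appendix D)

$$A^2\asymp\frac{\lambda}{(1+\mu_1+\mu_2)^2}.\tag{17}$$

### C. Decay Rates

We now continue Eq. (15) into the 3D region $R\ll l_z$. Similar matching is standard for two-body collisions [14,17]. Let $\chi(z)$ be the single-atom oscillator ground state, and write

$$\Psi=\Psi_J\,\Phi,\qquad\Psi_J=\chi(z_1)\chi(z_2)\chi(z_3)\,\psi_1\psi_2\psi_3 .$$

Each $\psi_k$ solves its confined two-body problem exactly, so all one-body and two-body terms cancel from the Schrödinger equation. Outside the range of the interactions, what remains is

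$$-\frac1{2\Psi_J^2}\sum_i\nabla_i\!\cdot\!\left(\Psi_J^2\nabla_i\Phi\right)+V\Phi=-\kappa^2\Phi,\qquad V=-\sum_i\nabla_i\ln\psi_j\cdot\nabla_i\ln\psi_k.\tag{18}$$

The potential $V$ is of second order in the scattering lengths, and the right-hand side is negligible for $R\ll1/\kappa$. There are three regions to consider.

**(i) $l_z\ll R\ll1/\kappa$.** Here $\Psi=\chi\chi\chi\,\Psi_{2D}$ and $\psi_k=g_k\ell_k$. Hence $\Phi$ is given by Eq. (15) with $\ell_1\ell_2\ell_3$ replaced by $1/(g_1g_2g_3)$.

Equation (18) provides an independent derivation of the bracket in Eq. (15). Let $\mathbf s$ and $\mathbf s'$ join atom $i$ to the other two, and take $R^2=\sum_i|\boldsymbol\rho_i-\boldsymbol\rho_{\rm cm}|^2$. Atom $i$ contributes $-4\,\mathbf s\cdot\mathbf s'/(s^2s'^2\ell_j\ell_k)$ to $V$. With $v=s'^2/s^2$, the hyperangular average is

$$\left\langle\frac{R^2\,\mathbf s\cdot\mathbf s'}{s^2s'^2}\right\rangle=\frac12\int_0^\infty\frac{dv}{v}\left[\frac{1+v}{\sqrt{1+v+v^2}}-1\right]=\beta .$$

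For slowly varying $\Phi$, the four-dimensional Laplacian reduces to $2R^{-2}\partial_{\ln R}$. Thus $\partial_{\ln R}\ln\Phi=-4\beta\sum_{j<k}(\ell_j\ell_k)^{-1}$, which is the same logarithmic drift as in Eq. (15).

At the inner edge of this region, $\tau_k=1/g_k+O(1)$. Evaluating the integral there gives $\Phi=c\,[1+O(g^2)]$, with

$$c=\frac{\kappa^2A\,Z}{4\pi g_1g_2g_3},\qquad Z=1-2\beta\sum_{j<k}\frac{g_jg_k}{g_j-g_k}\ln\frac{g_j}{g_k}.\tag{19}$$

A term with $g_j=g_k$ is understood as its limit, $g_j$.

**(ii) $R\sim l_z$.** Here $V=O(g^2/l_z^2)$, so the relative change of $\Phi$ across this region is $O(g^2)$.

**(iii) $|a_3|\ll R\ll l_z$.** By Eq. (4), the product $\psi_1\psi_2\psi_3$ reproduces Eq. (1) through first order, with no additional constant term. The part of $V$ of order $a_3^2/R^4$ generates the higher terms of $\phi$. The next part, of order $a_3^2/R^2l_z^2$, changes the overall amplitude by at most $O(g^2|\ln g|)$. Therefore $\Psi\simeq c\,\chi^3(z_{\rm cm})\,\phi$, per unit area of the center-of-mass motion.

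We insert this into Eq. (2) and use $\int\chi^6dz=1/(\sqrt3\,\pi l_z^2)$. The result is

$$\boxed{\;\Gamma=\frac{K_3}{(a_{12}a_{13}a_{23})^2}\;\frac{A^2Z^2}{2\sqrt3}\;(\kappa l_z)^4\left[1+O(g^2|\ln g|)\right].\;}\tag{20}$$

This law holds for equal and unequal scattering lengths alike. It has no adjustable parameter, since $A$ and $\kappa$ follow from Eq. (7). The three-body parameter and the inelasticity enter only through $K_3$.

Combining Eqs. (17) and (20) gives, for all ratios of the dimer energies,

$$\Gamma\asymp\frac{K_3}{(a_{12}a_{13}a_{23})^2}\,\frac{\varepsilon_3E_b}{(\hbar\omega_z)^2\,(1+\mu_1+\mu_2)^2}.\tag{21}$$

This also confirms that the matching is self-consistent. Any three-body term acting at $R\lesssim l_z$ shifts the energy in proportion to $c^2\propto\varepsilon_3E_b$. Relative to $E_b$, such a shift is of order $\varepsilon_3/\omega_z$ times a power of $1/g$, which is exponentially small.

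When $|a_{12}|$ is strictly the largest, we can use Eq. (16). The powers of $l_z$ then cancel, leaving

$$\boxed{\;\frac{\hbar\Gamma}{E_b}=\frac{\sqrt3\,b}{16\pi^2}\;\frac{mK_3/\hbar}{(a_{12}a_{13}+a_{12}a_{23}-2a_{13}a_{23})^2}\;e^{-\sqrt{2\pi}\,l_z/|a_{12}|}\;}\tag{22}$$

with relative error $O(g|\ln g|)$. Together with Eq. (12), this gives the lifetime $1/\Gamma$ in closed form.

The normalization can be checked directly when $g_1,g_2\ll g_3$. The trimer is then a product of a dimer, $\sqrt{\varepsilon_3/\pi}\,K_0(\sqrt{\varepsilon_3}\,r)$, and a halo, $\kappa_hK_0(\kappa_h\rho)/\sqrt\pi$, with $\kappa_h^2=4E_b/3$. At $r\sim l_z$ and $\rho\sim\varepsilon_3^{-1/2}$, the two Bessel functions equal $1/(2g_3)$ and $3/(8\alpha)$. This gives $c^2=3\varepsilon_3E_b/(64\pi^2g_3^2\alpha^2)$, in agreement with Eqs. (16) and (19).

## IV. Conclusions and Outlook

We have replaced the order-of-magnitude lifetime estimate of Ref. [6] by an asymptotically exact decay rate, and solved the generic weak-confinement limit for unequal interactions. The gain from confinement has no upper limit: both the lifetime and the quality factor $E_b/\hbar\Gamma$ grow exponentially with $l_z$. The quality factor diverges even though the trimer approaches the atom-dimer threshold, whereas that of a 3D Efimov trimer vanishes there [2]. The price is the exponentially small binding energy (12), so temperature will set the practical limit.

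For $^6$Li at 1000 G and $\omega_z=2\pi\times10$ kHz, the parameters of Ref. [6] give $(g_1,g_2,g_3)\simeq(0.18,0.13,0.22)$ and $(\mu_1,\mu_2)\simeq(1.0,3.0)$. The closed forms (12) and (22) are not controlled at such small $\mu_k$. Equation (20) is the appropriate formula there, although its corrections may be appreciable, particularly near the Efimov resonance at 895 G [13]. Applying it requires $A$ at these $\mu_k$, which we have bounded but not evaluated numerically. Our results concern an isolated trimer, and collisional losses in a gas of trimers remain to be studied.

## Appendix A: Three-Body Problem in the 2D Limit

The kernel satisfies

$$1+\max(u,v)\le M^{-1}\le1+u+v,\qquad M\le\frac{2}{\sqrt3\,(u+v)}.\tag{A1}$$

Hilbert's inequality then gives $\|M\|\le2\pi/\sqrt3<4$ on $L^2(du)$. Writing $M_u=M(u,\cdot)$, so that $M_0=1/(1+v)$, we also obtain

$$\|M_u\|\le\|M_0\|=1,\qquad\|M_u-M_0\|\le u.\tag{A2}$$

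Equation (7) is the eigenvalue problem of the self-adjoint operator

$$(\mathcal Of)_k=M(f_i+f_j)-(\mu_k+t)f_k .$$

The operator $M(1+t)^{-1}$ is compact. Indeed, its part with $v<v_0$ is Hilbert–Schmidt by Eq. (A2), and the remainder has norm below $4/[1+t(v_0)]$. The essential spectrum of $\mathcal O$ is therefore $(-\infty,0]$, and the trimers are its positive eigenvalues.

The top of the spectrum is below 8 and is nonincreasing in each $\mu_k$. Appendix C shows that it is positive for large $\mu_k$, so it is positive for all $\mu_k\ge0$. Since $M>0$ pointwise, the Perron–Frobenius theorem [18] makes this eigenvalue simple, with all $f_k>0$. The kernel is also positive before the angular average, so the lowest trimer is an $s$ wave.

Squaring Eq. (6) and integrating gives

$$\|\Psi_{2D}\|^2=\sum_k\int\frac{f_k^2\,du}{1+3u/4}+\sum_{j\ne k}\iint f_k(u)f_j(v)\,(1+u+v)M^3\,du\,dv.$$

We use the identity $(1+u+v)M^3=(1+u\partial_u+v\partial_v)M$, the symmetry of $M$, and Eq. (7). The second term becomes

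$$\sum_k\int f_k\,(1+2u\partial_u)(\tau_kf_k)\,du=\sum_k\int f_k^2\,\frac{3u/4}{1+3u/4}\,du.$$

The boundary term vanishes because $f_k=O(\ln u/u)$, as follows from Eqs. (B6) and (B7). Adding the two terms proves Eq. (8). This identity is equivalent to the known proportionality between the total two-body contact and the energy in 2D [2,9].

## Appendix B: Short-Distance Behavior

**An exact identity.** Let $s=t(v)$, and let $\theta$ be the step function. Elementary integration gives

$$\int_0^uM(u',v)\,du'=(t-s)\,\theta(t-s)+\zeta(t,s),\qquad\zeta=\ln\frac{2+2u+v+2/M(u,v)}{4+3\max(u,v)}.\tag{B1}$$

By Eq. (A1), the numerator lies between $4+2u+v+2\max(u,v)$ and $4+4u+3v$. Since $e^{t-s}=(4+3u)/(4+3v)$, it follows that

$$0\le\zeta\le\tfrac43\min(1,e^{t-s}),\qquad|\zeta-\beta\,\theta(t-s)|\le\tfrac43e^{-|t-s|}.\tag{B2}$$

Now integrate Eq. (7) from $0$ to $u$. The left side is $\tau_kF_k-\int_0^tF_k$, and the first term of Eq. (B1) contributes $\int_0^t(F_i+F_j)$ to the right side. Hence

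$$\tau_kF_k=P+X_k,\qquad X_k=\int_0^\infty\zeta(t,s)\,[F_i'(s)+F_j'(s)]\,ds>0 .\tag{B3}$$

Put $\Pi=\tau_1\tau_2\tau_3$. Since $P'=\sum_kF_k$, we obtain

$$\left(\frac P\Pi\right)'=\frac1\Pi\sum_k\frac{X_k}{\tau_k}>0 .\tag{B4}$$

**Growth bounds.** Define

$$G_k(t)=\int_0^\infty\min(1,e^{t-s})\,F_k'(s)\,ds=\int_0^\infty e^{-y}F_k(t+y)\,dy,$$

and let $F=\sum_kF_k$ and $G=\sum_kG_k$. We have $F_k'=\frac43e^tf_k$ and $1+u\ge e^t$. Equations (7), (A1), and (B2) therefore give

$$\tau_kF_k'\le\tfrac43(G_i+G_j),\qquad X_k\le\tfrac43(G_i+G_j).\tag{B5}$$

The Cauchy–Schwarz inequality gives $F\le\sqrt{3u}$, so $F^*(t)=\sup_{y\ge0}e^{-y/2}F(t+y)$ is finite. By its definition, $G(t+y)\le2e^{y/2}F^*(t)$. Integrating the inequality $F'\le8G/(3t)$ then yields

$$F^*\le F+\frac{32}{3t}F^*.$$

For $t\ge t_0\equiv32$ this implies $F^*\le\frac32F$ and $G\le3F$.

Equations (B3) and (B5) now give $F\le3P/t+8F/t$, and so $F\le4P/t$. For $t\ge t_0$ and $y\ge0$ we conclude that

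$$P\le\tau_kF_k\le P\left(1+\frac{16}t\right),\qquad F_k'\le\frac{16P}{t\,\tau_k},\qquad P(t+y)\le e^{y/8}P(t).\tag{B6}$$

**The remainder.** For $t\ge t_0$ we claim that

$$\int_0^\infty e^{-|t-s|}F_j'(s)\,ds=O\!\left(\frac{P}{t\,\tau_j}\right).$$

Split the integral into three parts, and use Eq. (B6) together with $\tau_j(t)/\tau_j(s)\le t/s$ for $s\le t$. In the following bounds, $P$ and $\tau_j$ are evaluated at $t$.

- For $s>t$, we have $F_j'(s)\le16\,e^{(s-t)/8}P/(t\tau_j)$.
- For $t_0<s<t$, we have $F_j'(s)\le16\,(t/s)^2P/(t\tau_j)$, where $t/s\le1+t-s$.
- The part with $s<t_0$ is at most $e^{t_0-t}F_j(t_0)\le2e^{t_0-t}(t/t_0)P/\tau_j$.

Each part obeys the claimed bound.

Equations (B2), (B3), and (B6) then give $X_k=\beta P\,(\tau_i^{-1}+\tau_j^{-1})[1+O(1/t)]$. Inserting this into Eq. (B4), we find

$$\frac{d}{dt}\ln\frac P\Pi=2\beta\,S(t)\,[1+O(1/t)],\qquad t\ge t_0.\tag{B7}$$

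Since $S\le3/t^2$, the limit $A$ is finite, and $A\asymp P(t_0)/\Pi(t_0)$. Integrating Eq. (B7) from $t$ to infinity and substituting into Eq. (B3) proves Eq. (14).

## Appendix C: Halo Limit

We adapt Simon's method for weakly bound states in two dimensions [19].

**Reduction to one equation.** Let $D_k=1/\tau_k$ and $h=f_1+f_2$. For small $\alpha$, the equations for $f_1$ and $f_2$ are solved by a convergent Neumann series. This gives $h=WMf_3$, where

$$W=D_1+D_2+D_1MD_2+D_2MD_1+O(\alpha^3)$$

is a positive operator of norm $O(\alpha)$. The third equation is $f_3=(\lambda+t)^{-1}Mh$. Therefore

$$h=W\mathcal B_\lambda h,\qquad\mathcal B_\lambda=\int_0^\infty\frac{|M_u\rangle\langle M_u|}{\lambda+t(u)}\,du.\tag{C1}$$

Since $\|\mathcal B_\lambda\|\le16/\lambda$, every positive eigenvalue is $O(\alpha)$.

Split the integral at $t=1$. Use Eq. (A2) below this point and $\|M\|<4$ above it. For $\lambda\le\frac12$ this gives

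$$\mathcal B_\lambda=\Lambda\,|M_0\rangle\langle M_0|+Y_\lambda,\qquad\Lambda=\tfrac43\ln(1/\lambda),$$

where $Y_\lambda=Y_0+O(\lambda\ln\lambda)$ in norm and $Y_0$ is bounded.

By the Birman–Schwinger principle [18], the number of eigenvalues of $\mathcal O$ above $\lambda$ equals the number of eigenvalues of $W^{1/2}\mathcal B_\lambda W^{1/2}$ above 1. The latter operator has rank one up to a term of norm $O(\alpha)$. Hence there is at most one trimer.

With $N=\langle M_0|h\rangle$, Eq. (C1) becomes

$$h=N\Lambda\,(1-WY_\lambda)^{-1}WM_0,\qquad\frac1\Lambda=\langle M_0|(1-WY_\lambda)^{-1}W|M_0\rangle.\tag{C2}$$

Because $t^2M_0\in L^2$, we may expand $D_kM_0$ in powers of $1/\mu_k$. In particular, $WM_0=\alpha M_0+O(\alpha^2)$, so the right side of the second equation is $\alpha+O(\alpha^2)$. A solution exists by continuity in $\lambda$, and it is exponentially small in $1/\alpha$.

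**The energy.** Direct integration shows that $\langle M_u|M_0\rangle$ is the function $w$ of Eq. (10). The matrix elements needed at second order are

$$\langle M_0|t|M_0\rangle=\int_0^\infty\frac{\ln(1+3u/4)}{(1+u)^2}\,du=3\beta,$$

$$\langle M_0|M|M_0\rangle=2\int_0^1\ln\frac{(1+\nu)(2-\nu)}{(1-\nu)(2+\nu)}\,d\nu=6\beta,$$

$$\langle M_0|Y_0|M_0\rangle=\frac43\int_0^\infty\frac{e^tw^2-\theta(1-t)}{t}\,dt=\frac43I .$$

Equation (C2) then reads

$$\frac1\Lambda=\alpha-3\beta\left(\frac1{\mu_1^2}+\frac1{\mu_2^2}\right)+\frac{12\beta}{\mu_1\mu_2}+\frac43I\alpha^2+O(\alpha^3).$$

Inverting this, with $1/(\mu_1\mu_2)=x\alpha^2$, proves Eq. (9).

The quoted value of $I$ is a hand quadrature. At $t=0,1,\dots,6$, the integrand of Eq. (10) equals 0.889, 0.461, 0.230, 0.110, 0.051, 0.022, and 0.010. Simpson's rule with an exponential tail gives 1.29 for the integral.

**The amplitude.** Equation (C2) gives $h=N[M_0+O(\alpha)]$, so $\|h\|=O(N)$. By Eq. (A2),

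$$f_3=\frac{N[1+O(u)]}{\lambda+t}.$$

The part of $f_3$ with $t>1$ has norm $O(N)$, and so do $f_1,f_2\le h$. The normalization (8) therefore fixes $N^2=\frac34\lambda\,[1+O(\lambda\ln\lambda)]$.

For $t\le t_0$ we have $F_3=\frac43N\ln(1+t/\lambda)+O(N)$ and $F_1+F_2=O(N)$. Hence $P(t_0)=t_0N\Lambda+O(N)$. Using $\Pi(t_0)=t_0\mu_1\mu_2[1+O(\alpha)]$, we obtain

$$\frac{P(t_0)}{\Pi(t_0)}=\frac N{\mu_1+\mu_2}\,[1+O(\alpha)].$$

Finally,

$$\int_{t_0}^\infty S\,dt=\frac{\ln\mu_1}{\mu_1}+\frac{\ln\mu_2}{\mu_2}+O(\alpha),\qquad\int_{t_0}^\infty\frac St\,dt=O(\alpha).$$

Integrating Eq. (B7) from $t_0$ to infinity proves Eq. (16).

## Appendix D: Bounds for Arbitrary Interactions

Choose $\mu_*$ large enough that Eqs. (9) and (16) imply Eqs. (11) and (17) whenever $\mu_1,\mu_2\ge\mu_*$. It remains to treat $\mu_1<\mu_*$, where we may assume $\mu_1\le\mu_2$.

In this range $1/\alpha\le\mu_*$. Monotonicity gives

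$$8>\lambda(\mu_1,\mu_2)\ge\lambda\big(\mu_*,\max(\mu_*,\mu_2)\big),$$

and the right side is bounded below by a positive constant. Thus $\lambda\asymp1$, which proves Eq. (11).

Equations (7) and (A2) give $f_k\le\sqrt2/\lambda$. Taking the expectation value of $\mathcal O$ gives $\sum_k\int t\,f_k^2\,du\le8$, so at least half of the norm lies at $t<16$. It follows that $F(16)\ge\lambda/(2\sqrt2)$ and $P(t_0)\ge16F(16)$.

Together with $F\le\sqrt{3u}$, this shows that $P(t_0)\asymp1$. Since $\Pi(t_0)\asymp1+\mu_2$ and $A\asymp P(t_0)/\Pi(t_0)$, Eq. (17) follows.
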